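\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Why are disjoint edges unavoidable\\ in complete graph drawings?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Join every two of many points in the plane by a curve. Weinberger and Zeng proved that many of the curves are pairwise disjoint if adjacent curves never cross, or if non-adjacent curves never cross more than once. They also showed that disjoint pairs can disappear altogether when both rules are relaxed by one crossing. We give a short proof of their theorem. In the absence of disjoint curves, the first rule yields a plane drawing of $K_{3,3}$, and the second yields two closed curves that cross nine times. A single application of Ramsey's theorem then settles both cases. The drawing without disjoint curves comes from inverting a family of lines.
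\end{abstract}

\section{Introduction}\label{sec:introduction}

A \textit{complete graph drawing} consists of finitely many points in the plane, its \textit{vertices}, and one piecewise smooth curve between every two of them, its \textit{edges}. We adopt the \textit{mild assumptions} of Weinberger and Zeng~\cite{WZ}: each edge is a simple arc with no vertex in its interior, and each common point of two edges is a shared endpoint or a proper crossing. As in their paper, several edges may cross at one point. Edges with a shared endpoint are \textit{adjacent}, and edges with no common point are \textit{disjoint}. Two rules for such drawings are of interest.
\begin{equation*}
\begin{aligned}
&\text{Adjacent-simple: adjacent edges meet only at their shared endpoint;}\\
&\text{Separate-simple: non-adjacent edges have at most one common point.}
\end{aligned}
\end{equation*}
Our purpose is to give a simpler proof of the main result of~\cite{WZ}.

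\begin{theorem}[Weinberger and Zeng]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For every positive integer $m$ there is an $n$ such that each adjacent-simple, and each separate-simple, complete graph drawing on $n$ vertices has $m$ pairwise disjoint edges.
\item[(ii)] For every $n$ there is a complete graph drawing on $n$ vertices in which each pair of adjacent edges has exactly one crossing, and each pair of non-adjacent edges has one or two.
\end{enumerate}
\end{theorem}

Drawings that obey both rules are called \textit{simple}. Much more is known about their disjoint edges, see for instance~\cite{AGTVW,PT,Suk}. The closest forerunner of Theorem~\ref{thm:main} is the work of Pach and T\'oth~\cite{PT}, which contains a quantitative form of~(i) for simple drawings and a form of~(ii) that lets adjacent edges cross twice. Adjacent-simple drawings also appear as semisimple or star-simple drawings~\cite{BFK,FHKKP}, and separate-simple ones as tolerable drawings~\cite{CGN}.

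The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. For~(i), it first finds one disjoint pair. In the adjacent-simple case this is done on four vertices, by locating edges relative to two nested Jordan regions. In the separate-simple case it is done on $43$ vertices, by studying how the cells of two self-crossing triangles cover and overlap each other. Two Ramsey arguments follow, one for $4$-sets and one for $43$-sets. We keep the plan of finding one pair and then applying Ramsey's theorem, as well as the three matchings with which that plan ends in~\cite{WZ}. The analysis of regions and cells is no longer needed, and one coloring of $4$-sets serves both rules. Besides Ramsey's theorem, our proof of~(i) uses only the non-planarity of $K_{3,3}$ and the winding number.

The ingredients have precedents. Assembling a plane $K_{3,3}$ from pieces of edges is a familiar device, used for example by Kyn\v{c}l~\cite{Kyncl} in drawings without adjacent crossings, although we have not seen it applied as in Proposition~\ref{prop:adjacent}. The statement of Proposition~\ref{prop:separate} is already implied by a result of Cairns, Groves, and Nikolayevsky~\cite{CGN}: in a separate-simple drawing of $K_6$, at most $40$ of the $45$ non-adjacent pairs cross. We prove it directly, by the classical parity argument that excludes two vertex-disjoint odd cycles from a thrackle, see~\cite{LPS,Woodall}. For~(ii) we use circular arcs, as Weinberger and Zeng do, but we send them all through one point, which makes the crossings immediate to count. Drawings with all edges through one point occur in~\cite{AS} and in the discussion section of~\cite{WZ}.

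Weinberger and Zeng also extend~(i) to drawings that violate the mild assumptions~\cite[Corollary~4]{WZ}. They use local redrawings, for which the curves must be piecewise smooth and intersect in finitely many pieces. For the adjacent-simple rule, our argument needs neither restriction.

\begin{corollary}\label{cor:continuous}
For every positive integer $m$ there is an $n$ with the following property. Join every two of $n$ distinct points by a continuous curve $[0,1]\to\mathbb{R}^2$. Suppose that whenever $f$ and $g$ are adjacent curves, $f(t)$ lies in the image of $g$ for only one value of $t$. Then $m$ of the curves have pairwise disjoint images.
\end{corollary}

\section{The adjacent-simple case}\label{sec:adjacent}

Recall that $K_{3,3}$ is not planar: three points cannot be joined to three other points by nine simple arcs that meet only at shared endpoints. This holds for arbitrary continuous arcs, see~\cite[Chapter~2]{MT}. It gives a direct proof of the four-vertex statement of~\cite{WZ}.

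\begin{proposition}\label{prop:adjacent}
Any four vertices of an adjacent-simple complete graph drawing span two disjoint edges.
\end{proposition}

\begin{proof}
Call the vertices $a,b,c,d$, and suppose that each of the three pairs
\[
\{ab,\,cd\},\qquad \{bc,\,ad\},\qquad \{ca,\,bd\}
\]
crosses. Walk along $cd$ from $c$ until it first meets $ab$, at a point $x$. This walk and the two parts into which $x$ cuts $ab$ form a \textit{tripod}: three arcs from a non-vertex $x$ to $a$, $b$, and $c$ that meet only at $x$. The other two pairs give two more tripods in the same way, by walking from $a$ and from $b$ respectively.

Edges from different pairs are adjacent, so they meet only at vertices. Hence different tripods meet only at their ends $a,b,c$. Together they form a plane drawing of $K_{3,3}$, a contradiction.
\end{proof}

\section{The separate-simple case}\label{sec:separate}

This case rests on the fact that two closed curves cross an even number of times. We spell out the count, since a triangle may cross itself and several crossings may coincide.

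\begin{proposition}\label{prop:separate}
Any six vertices of a separate-simple complete graph drawing span two disjoint edges.
\end{proposition}

\begin{proof}
Split the vertices into two triangles $T$ and $T'$, viewed as oriented closed curves. If no two edges are disjoint, then each edge of $T$ crosses each edge of $T'$ exactly once.

For $x\notin T$, let $w(x)$ be the winding number of $T$ around $x$. It is locally constant, and changes by $\pm1$ for each edge of $T$ that $x$ crosses. (This remains true if several edges are crossed at once: $2\pi w(x)$ is the sum of the signed angles swept out by the three edges as seen from $x$, and each angle is continuous off its own edge and jumps by $\pm2\pi$ across it.) Now move $x$ once around $T'$, starting at a vertex. The total change of $w(x)$ is zero, but it is also a sum of nine terms $\pm1$, a contradiction.
\end{proof}

\section{The main result}\label{sec:main}

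We use the following case of Ramsey's theorem~\cite{Ramsey}.

\begin{theorem}\label{thm:ramsey}
For every $t$ there is an $n$ such that, whenever the $4$-subsets of an $n$-set are colored with four colors, some $t$-subset has all its $4$-subsets of the same color.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We may assume $m\geq3$. Take $n$ from Theorem~\ref{thm:ramsey} with $t=2m$, and order the vertices arbitrarily. Give each quadruple $a<b<c<d$ the first color in the table whose pair of edges is disjoint, and color $0$ if there is none.
\[
\begin{array}{c|c|c}
\text{color} & \text{disjoint pair} & \text{matching }(1\leq s\leq m)\\ \hline
1 & ab,\ cd & u_{2s-1}u_{2s}\\
2 & ac,\ bd & u_{s}u_{m+s}\\
3 & ad,\ bc & u_{s}u_{2m+1-s}
\end{array}
\]
Let $u_1<\dots<u_{2m}$ be vertices whose quadruples all have the same color. Since $2m\geq6$, Proposition~\ref{prop:adjacent} or~\ref{prop:separate} shows that this color is not $0$. Take the matching in the row of this color. Any two of its edges, with their four endpoints named $a<b<c<d$, form the pair listed in that row. So its $m$ edges are pairwise disjoint.

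\medskip
(ii) Consider the points $p_i=(2^i,4^i)$ for $1\leq i\leq n$. They lie on a parabola through the origin $o$, so the line $p_ip_j$ contains neither $o$ nor a third point $p_k$. The slopes $2^i+2^j$ of these lines are distinct.

Apply the inversion $p\mapsto p/|p|^2$, and take the images $v_i$ of the points $p_i$ as vertices. The line $p_ip_j$ becomes a circle that passes through $o$, $v_i$, $v_j$ and no other vertex, and whose tangent at $o$ is parallel to the line. Any two of these circles have different tangents at $o$. They therefore meet at $o$ and at exactly one other point, and cross properly at both.

Draw the edge $v_iv_j$ as the arc of its circle that runs from $v_i$ through $o$ to $v_j$. Every two edges cross at $o$. If they are adjacent, the second common point of their circles is their shared endpoint, so they have no further crossing. If they are not adjacent, that point is not a vertex, so it is either a second proper crossing or not a common point of the two edges.
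\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuous}]
By the proof of Theorem~\ref{thm:main}(i), it is enough to extend Proposition~\ref{prop:adjacent} to these curves. Call $f((0,1))$ the \textit{interior} of a curve $f$. By hypothesis it misses every curve adjacent to $f$, and hence every vertex.

Suppose that the curves $ab$ and $cd$ meet. Then their interiors meet, so the union $U$ of these interiors and the point $c$ is path-connected. The image of a path between two distinct points always contains a simple arc between them. Thus $ab$ contains a simple arc $\alpha$ from $a$ to $b$, and $U$ contains a simple arc from $c$ to an interior point of $\alpha$. The latter arc avoids $a$ and $b$, so stopping it at its first point on $\alpha$ gives a tripod inside $U\cup\{a,b\}$. If all three pairs meet, the three tripods again share only $a,b,c$ and form a plane $K_{3,3}$.
\end{proof}

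\section{Discussion}\label{sec:discussion}

Some authors forbid three edges to cross at one point. Theorem~\ref{thm:main}(ii) holds under this convention too. Our count used only that every two arcs cross transversally somewhere and that no circle contains a third vertex. Both properties persist when each circle is replaced by a sufficiently close one through the same two vertices. Make these replacements one at a time. A non-vertex lies on at most one circle through two given vertices, so each new circle can avoid the finitely many non-vertices at which previously replaced circles meet. No three of the resulting edges have a common interior point.

The number six in Proposition~\ref{prop:separate} cannot be lowered, because $K_5$ has a separate-simple drawing in which all $15$ non-adjacent pairs cross~\cite{CGN}. Since we color only $4$-sets, the bound of Erd\H{o}s and Rado~\cite{ER} for Theorem~\ref{thm:ramsey} gives $n\leq 2^{2^{2^{O(m)}}}$ in Theorem~\ref{thm:main}(i) under either rule. We have not tried to optimize this. For simple drawings $n=O(m^2)$ suffices~\cite{AGTVW}, and we do not know whether either rule alone gives a polynomial bound.

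Finally, in two further theorems, Weinberger and Zeng determine all plane subgraphs that each rule guarantees. They deduce Theorem~\ref{thm:main}(i) from these classifications. The proof above does not use them, and we have not reproved them.

\end{document}
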